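# SHORT PROOFS OF PUZZLE RIGIDITY AND OF THE HYPERBOLICITY OF THE FIBONACCI CYCLE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, independent proofs of the two main results of D. Smania's *Puzzle geometry and rigidity: the Fibonacci cycle is hyperbolic*. The rigidity theorem follows from one length–area inequality on squares. Hyperbolicity follows from the earlier work of van Strien–Nowicki and Buff by an argument on tangent vectors: a bounded orbit of the derivative produces a holomorphic motion of a Cantor set, and Vitali's theorem then forces the orbit to converge to zero. This argument needs neither the rigidity theorem nor the Small Orbits Theorem.

## 1. Introduction and results

Theorems 1 and 2 below are due to Smania [Sm07]. Our purpose is to simplify their proofs.

**1.1. Rigidity.** Let $U_0,\dots,U_p$ be disjoint simply connected domains, compactly contained in a bounded simply connected domain $V$. A holomorphic map $f\colon\bigcup U_i\to V$ is **generalized polynomial-like** if $f\colon U_0\to V$ is a branched covering whose only critical point is $0$, and the other branches are conformal onto $V$.

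The **puzzle pieces** of level $n$ are the components of $\Omega_n:=f^{-n}(V)$, and $K(f):=\bigcap\Omega_n$ is the filled-in Julia set. If $0\in K(f)$, we write $C_n$ for the piece of level $n$ containing $0$.

**Theorem 1** (Rigidity). *Let $f$ and $\hat f$ be generalized polynomial-like maps with non-escaping critical point. Suppose there are $\lambda,\kappa>0$ and an increasing sequence $n_k$ such that each of the two maps satisfies:*

- *$\operatorname{diam}C_n\to0$.*
- ***Puzzle geometry control:** $C_{n_k}$ contains a disc of radius $\lambda\operatorname{diam}C_{n_k}$.*
- ***Complex bounds:** there is a topological disc $D_k$ with $C_{n_k}\Subset D_k\subset V$ and $\operatorname{mod}(D_k\setminus\overline{C_{n_k}})\ge\kappa$. Whenever $x\notin C_{n_k}$ first enters $C_{n_k}$ at time $s$, the $s$-th iterate maps a neighborhood of $x$ univalently onto $D_k$.*

*Let $h\colon\mathbb C\to\mathbb C$ be a homeomorphism that maps the domain of $f$ onto the domain of $\hat f$ and satisfies $h\circ f=\hat f\circ h$. If $h$ is quasiconformal outside $K(f)$, then it is quasiconformal in $\mathbb C$.*

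**1.2. Hyperbolicity.** Fix an even integer $d\ge4$. Consider real analytic maps $F\colon I_0\cup I_1\to I$, where $I_0\ni0$ and $I_1$ are disjoint compact subintervals of $I$. We require that $F\colon I_1\to I$ be a diffeomorphism, that $F(\partial I_0)\subset\partial I$, and that $0$ be the only critical point, of local degree $d$. We do not require $F$ to be even.

Such a map is **Fibonacci renormalizable** if $F(0)\in I_1$, both $F^2(0)$ and $F^3(0)$ lie in $I_0$, and the central branch of $F^2$ has a fixed point $\beta_F$ with negative multiplier. To obtain $\mathcal RF$, restrict the first return map to $I_0$ to the components containing $0$ and $F^2(0)$, and rescale by $\beta_F$. Its central and lateral branches are
$$
\beta_F^{-1}F^2(\beta_Fz)\qquad\text{and}\qquad\beta_F^{-1}F(\beta_Fz).\tag{1}
$$

Van Strien and Nowicki [vSN] found an orbit $\{f_0,f_1\}$ of period two for $\mathcal R$, the **Fibonacci cycle**. Let $U=U_0\cup U_1$ be the complex domain chosen for these maps in [Sm07]; we recall it in Section 7. Let $\mathcal B$ be the affine Banach space of functions holomorphic on $U$ and continuous on $\overline U$, with the sup norm, such that
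$$F(1)=1,\qquad F^{(i)}(0)=0\quad(1\le i<d).$$
Formula (1) defines $\mathcal R$ near the cycle in $\mathcal B$.

**Theorem 2** (Hyperbolicity). *The operator $\mathcal R$ is compact near the Fibonacci cycle in $\mathcal B$. The cycle is hyperbolic, and its stable manifold $\mathcal W^s$ has codimension one. For every real analytic, infinitely Fibonacci renormalizable map $F$ there is $N$ with $\mathcal R^NF\in\mathcal W^s$.*

**1.3. Removability result.** Call a bounded open set $P$ **$M$-thick** if $(\operatorname{diam}P)^2\le M\operatorname{area}P$. Theorem 1 rests on the following criterion.

**Theorem 3** (Removability). *Let $h\colon\mathbb C\to\mathbb C$ be a homeomorphism that is quasiconformal outside a compact set $X$. Suppose there is $M$ such that, for every $\epsilon>0$, $X$ has a countable cover $\mathcal G\cup\mathcal E$ by bounded open sets with these properties:*

- *The sets $P\in\mathcal G$ are pairwise disjoint and have diameter less than $\epsilon$, and both $P$ and $h(P)$ are $M$-thick.*
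- *$\sum_{P\in\mathcal E}\operatorname{diam}P\cdot\operatorname{diam}h(P)<\epsilon$.*

*Then $h$ is quasiconformal in $\mathbb C$.*

## 2. Outline of the work

Part 1 proves Theorem 3 (Section 5) and Theorem 1 (Section 6).

Part 2 proves Theorem 2 and does not use Part 1. Like [Sm07], it starts from known results: the geometry of the cycle, complex bounds for real maps, and convergence of their renormalizations without a rate. These are stated in Sections 7 and 8. Section 9 shows that the space of horizontal vectors has codimension at most one. Section 10 shows that vectors with bounded orbit are horizontal, and Section 11 that orbits of horizontal vectors tend to zero. Section 12 concludes by spectral theory.

## 3. Motivation and earlier work

In [Sm07], Theorem 1 is derived from a removability theorem modeled on Heinonen–Koskela [HK] and Kallunki–Koskela [KK]. That proof uses the Besicovitch covering theorem, Bojarski's inequality, a modulus estimate, and a separate argument for an exceptional set. Related criteria appear in [KSS] and [CWY], and Ntalampekos [Nt] proves a much more general one by means of a new covering lemma.

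For puzzle pieces it is enough to integrate over parallel segments. This is the classical length–area method; compare Koskela–Rogovin [KR]. We keep Smania's division of $K(f)$ into points that approach the critical point and points that avoid it. Our shrinking argument adapts one of Levin–van Strien [LvS] so that the no wandering domains theorem is not needed.

The proof of Theorem 2 in [Sm07] excludes neutral eigenvalues with Lyubich's Small Orbits Theorem [Lyu99]. This requires controlling the puzzle of every map that shadows the cycle, constructing a conjugacy for it, and applying Theorem 1. Smania later treated period doubling with parabolic petals and the $\lambda$-lemma [Sm03]. For multimodal maps he proved directly, using an induced expanding map, that vectors with bounded orbit are horizontal [Sm20].

This last strategy is the closest to ours, and we borrow it. We also borrow horizontal vectors from [Lyu99], the infinitesimal pullback argument from Avila–Lyubich–de Melo [ALdM], and the computation of codimension by approximation from [Lyu99] and [Sm07]. The simplifications are these:

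- A bounded orbit $v_n$ of the derivative gives maps $f_n+tv_n$ that stay near the cycle for $t$ in a fixed disc. They form an orbit of $\mathcal R$ only to first order, but this suffices to produce a holomorphic motion. No small orbit or petal has to be found.
- Approximating by maps with *escaping* critical point reduces the codimension bound to polynomial interpolation. Vertical spaces and surgery are not needed.
- Vitali's theorem turns convergence for real maps into contraction of horizontal vectors. This is in the spirit of the Schwarz lemma arguments of [Lyu99] and [AL]. Towers and invariant line fields play no role beyond the one they have inside the quoted convergence theorem.

## 4. Preliminaries

A **quasiconformal vector field** is a continuous function $\alpha\colon\mathbb C\to\mathbb C$ whose distributional derivative $\bar\partial\alpha$ is bounded. We use the following standard facts; see [AB], [DH], [McM, Appendix A] and [Sl].

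**(Q1)** Such a field has, locally, modulus of continuity $O(r\log(1/r))$. The fields that vanish outside a given bounded set and satisfy a given bound on $\|\bar\partial\alpha\|_\infty$ form a compact set in the sup norm.

**(Q2)** Suppose $\alpha$ has compact support and $\alpha(0)=\alpha(1)=0$. For small $t\in\mathbb C$, let $h_t$ be the quasiconformal map of $\mathbb C$ that fixes $0,1$ and has Beltrami coefficient $t\bar\partial\alpha$. Then $h_t(z)$ is holomorphic in $t$, with derivative $\alpha(z)$ at $t=0$. If $\bar\partial\alpha$ is invariant under a holomorphic map $f$, then $h_t\circ f\circ h_t^{-1}(z)$ is holomorphic in $(t,z)$.

**(Q3)** A holomorphic motion of a subset of $\mathbb C$ over a disc extends to $\mathbb C$. In particular, its velocity at the base point is the restriction of a quasiconformal vector field.

Throughout, $\partial_t$ means the derivative at $t=0$.

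# Part 1. Puzzle geometry and rigidity

## 5. Removability theorem

*Proof of Theorem 3.* Let $K_0$ be the dilatation of $h$ outside $X$. Take a square $Q=[a,b]\times[a',b']$ and put $L_y=[a,b]\times\{y\}$. For almost every $y$, the map $h$ is locally absolutely continuous on $L_y\setminus X$. Projecting the arc $h(L_y)$ orthogonally to the line through its endpoints gives
$$
|h(b+iy)-h(a+iy)|\le\int_{L_y\setminus X}|h_x|\,dx+\sum_{P\in\mathcal G\cup\mathcal E,\ P\cap L_y\ne\emptyset}\operatorname{diam}h(P).
$$
Integrate in $y$. A set $P$ meeting $Q$ contributes at most $\operatorname{diam}P\cdot\operatorname{diam}h(P)$, so $\mathcal E$ contributes less than $\epsilon$. By thickness, disjointness and Cauchy–Schwarz, $\mathcal G$ contributes at most
$$M\big(\operatorname{area}Q_\epsilon\cdot\operatorname{area}h(Q_\epsilon)\big)^{1/2},$$
where $Q_\epsilon$ is the $\epsilon$-neighborhood of $Q$. For the first term use Cauchy–Schwarz and $|h_x|^2\le K_0J_h$, where $J_h$ is the Jacobian. Letting $\epsilon\to0$, we obtain, with $M'=M+\sqrt{K_0}$,
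$$
\int_{a'}^{b'}|h(b+iy)-h(a+iy)|\,dy\le M'\big(\operatorname{area}Q\cdot\operatorname{area}h(Q)\big)^{1/2}.\tag{2}
$$

Let $h^r(z)$ be the average of $h$ over the square $Q(z,r)$ with center $z$ and side $r$. Its $x$-derivative is $r^{-2}\int(h(b+iy)-h(a+iy))\,dy$, computed for that square. By (2),
$$
|\partial_xh^r(z)|^2\le M'^2\,\frac{\operatorname{area}h(Q(z,r))}{r^2},
$$
and likewise for $\partial_yh^r$. By Fubini's theorem for the measure $E\mapsto\operatorname{area}h(E)$, the right side is bounded in $L^1_{loc}$ as $r\to0$. Since $h^r\to h$ locally uniformly, $h\in W^{1,2}_{loc}$.

By the Gehring–Lehto theorem [LV], $h$ is differentiable almost everywhere. It preserves orientation, since it does so outside $X$. Letting $r\to0$ at Lebesgue points of $Dh$ where $h$ is differentiable, we get $|h_x|^2+|h_y|^2\le2M'^2J_h$ almost everywhere. So $h$ is quasiconformal. $\square$

## 6. Rigidity theorem

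There are finitely many pieces at each level. A piece of level $n+1$ is compactly contained in a piece of level $n$. It is mapped by $f$ onto a piece of level $n$, conformally unless it contains $0$. Every piece is mapped onto $V$ by an iterate, so it meets both $K(f)$ and its complement.

*Proof of Theorem 1.* We construct the covers required by Theorem 3 for $X=K(f)$.

**Landing pieces.** Let $\mathcal G_k$ consist of the pieces $P$ such that, for some $s\ge0$, we have $f^s(P)=C_{n_k}$ and $f^i(P)\cap C_{n_k}=\emptyset$ for $0\le i<s$. These pieces are pairwise disjoint, and they cover all points whose orbits visit $C_{n_k}$.

By the complex bounds, the inverse of $f^s|P$ extends to a univalent map $D_k\to\Omega_s$. The Koebe theorem and the puzzle geometry control give constants $M,c>0$, independent of $k$ and $P$, such that $P$ is $M$-thick and its $(c\operatorname{diam}P)$-neighborhood lies in $\Omega_s$.

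We claim that $\sup_{P\in\mathcal G_k}\operatorname{diam}P\to0$. Otherwise there are $P_k\in\mathcal G_k$ of diameter at least $\delta>0$, along a subsequence. Their landing times $s_k$ tend to infinity, because for fixed $s$ the components of $f^{-s}(C_n)$ shrink to points as $n\to\infty$. Choose $z_k\in P_k\cap\partial K(f)$, and let $z\in\partial K(f)$ be an accumulation point. The disc $B(z,c\delta/2)$ lies in infinitely many $\Omega_{s_k}$, hence in $K(f)$. This is a contradiction.

**Remaining pieces.** Fix $k$ and put $n=n_k$. Let $\mathcal E_N$ consist of the pieces $P$ of level $n+N+1$ with $f^i(P)\cap C_n=\emptyset$ for $0\le i<N$. A piece of level at least $n$ is either contained in $C_n$ or disjoint from it. Therefore $\mathcal G_k\cup\mathcal E_N$ covers $K(f)$. For the same reason, $f^N$ is univalent on the piece $P'\supset P$ of level $n+N$.

There are only finitely many possible pairs $f^N(P)\Subset f^N(P')$, and $f^N(P)\setminus K(f)$ has positive area. By the Koebe theorem,
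$$(\operatorname{diam}P)^2\le M_k\operatorname{area}(P\setminus K(f)),$$
with $M_k$ independent of $N$ and $P$. Hence
$$
\sum_{P\in\mathcal E_N}(\operatorname{diam}P)^2\le M_k\operatorname{area}\big(\Omega_{n+N+1}\setminus K(f)\big)\longrightarrow0\qquad(N\to\infty).
$$

The conjugacy $h$ carries both families to the corresponding families for $\hat f$, which satisfy the same estimates. By Cauchy–Schwarz, $\sum_{\mathcal E_N}\operatorname{diam}P\cdot\operatorname{diam}h(P)\to0$. Given $\epsilon$, take first $k$ and then $N$ large, and apply Theorem 3. $\square$

# Part 2. Hyperbolicity of the Fibonacci cycle

## 7. On the maps in the Fibonacci cycle

Index the cycle periodically, so that $f_{n+1}=\mathcal Rf_n$, and put $\beta_n=\beta_{f_n}$. The domain of the operator comes from the following result of Buff.

**Fact 7.1** ([Bu]). *There are $0<\beta<1$ and a real even polynomial-like map $g$ of degree $d$, with only critical point $0$, having these properties. It has an attracting cycle of period two, whose immediate basin has components $A\ni0$ and $A'$, and*
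$$\beta K(g)\subset A,\qquad g^2(\beta z)=-\beta^2g(z).$$
*Moreover $\beta_n=\pm\beta$, the central branch of $f_n$ is $g(z/\beta)$, and its lateral branch is $\pm g(z)/\beta$ on $A'$.*

Put $Z=K(g)$. Its preimages under the two branches are $Z_0=\beta Z$, which contains $0$ and $1$, and $Z_1=(g|A')^{-1}(Z_0)$. They are disjoint and lie in $\operatorname{int}Z$. The functional equation gives
$$g(Z_0)=(g|A')^{-1}(\beta Z_0)\subset\operatorname{int}Z_1.$$

Let $U_i$ be small Jordan neighborhoods of $Z_i$, symmetric about $\mathbb R$, with $\overline U_0\subset A$, $\overline U_1\subset A'$ and $g(\overline U_0)\subset\operatorname{int}Z_1$. This is the domain $U$ in Theorem 2.

Next take a Jordan neighborhood $V$ of $Z$, symmetric about both axes, so small that its preimages $W_i\supset Z_i$ under the two branches satisfy $W_i\Subset U_i$. Put $W=W_0\cup W_1$. Then $f_n\colon W\to V$ is generalized polynomial-like, and
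$$
W\Subset U\Subset V,\qquad\beta_n\overline U\subset W_0,\qquad f_n(\beta_n\overline U_0)\subset W_1.\tag{3}
$$

For $F\in\mathcal B$ near $f_n$, let $\beta_F$ be the analytic continuation of the periodic point $\beta_n$. The last two inclusions in (3) persist for $F$ in a small neighborhood $\mathcal N$ of the cycle, even with $\overline U$ replaced by a fixed neighborhood $U'$ of it. So (1) defines an analytic operator $\mathcal R\colon\mathcal N\to\mathcal B$, which uses only the values of $F$ on a compact subset of $W$. The maps $\mathcal RF$ are uniformly bounded on $U'$, so **$\mathcal R$ is compact** by Montel's theorem.

Shrinking $\mathcal N$ if necessary, for $F\in\mathcal N$ we have injective holomorphic maps $\psi^F_e\colon U\to W_e$, depending analytically on $F$:
$$
\psi_0^F(z)=\beta_Fz,\qquad\psi_1^F(z)=(F|W_1)^{-1}(\beta_Fz).
$$
Since $W\Subset U$, there is $\theta<1$ such that every holomorphic map from a component of $U$ into $W$ contracts the hyperbolic metric of $U$ by the factor $\theta$.

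**Lemma 7.2.** *If $\mathcal R^nF\in\mathcal N$ for all $n\ge0$, then the critical orbit of $F$ stays in $W$. Moreover, for each $n,j\ge0$ there are $e\in\{0,1\}$ and $j'\le j$ such that*
$$
F^j(0)=\psi^F_e\big((\mathcal RF)^{j'}(0)\big)\tag{4}
$$
*for all $F$ in some neighborhood of $f_n$, which depends on $j$.*

*Proof.* For every $F\in\mathcal N$, the points $0$ and $F(0)$ lie in $W$. Suppose the critical orbit of $\mathcal RF$ begins with $z_0=0,z_1,\dots,z_m\in W$, where $m\ge1$. By (1) and (3), the critical orbit of $F$ begins with
$$\psi_0^F(z_0),\dots,\psi_0^F(z_m),$$
with the point $\psi_1^F(z_{i+1})$ inserted after $\psi_0^F(z_i)$ whenever $i<m$ and $z_i\in W_0$. This is a strictly longer orbit segment in $W$. The first claim follows by induction on the length, and (4) is read off from the list. $\square$

## 8. Convergence for real maps

We quote two further results. The first is the convergence theorem of van Strien and Nowicki, in the form published by Buff. It is separate from the positive area claim of [vSN], whose proof has a gap.

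**Fact 8.1** ([vSN]; [Bu, Theorem 3]). *Let $F$ be a real, infinitely Fibonacci renormalizable, generalized polynomial-like map with two branches, whose central branch is a function of $z^d$. Then its renormalizations converge to the Fibonacci cycle, uniformly near the filled-in Julia sets of the limit maps.*

The second is a special case of the complex bounds for real maps. An interval is **nice** if the orbits of its endpoints never enter its interior.

**Fact 8.2** ([Sh, Theorem 3′]; see also [CST, Theorem 1.1 and §1.4]). *Let $F$ be real analytic and infinitely Fibonacci renormalizable, and let $\omega$ be the closure of its critical orbit. There are arbitrarily small nice intervals $J\ni0$, with $F(\partial J)$ a single point, for which the following holds. The first return map to $J$, restricted to the components meeting $\omega$, extends to a real generalized polynomial-like map whose range has real trace $J$.*

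The next lemma translates these facts to the space $\mathcal B$.

**Lemma 8.3.** *If $F$ is real analytic and infinitely Fibonacci renormalizable, then $\mathcal R^nF$ extends to an element of $\mathcal B$ for large $n$, and converges to the cycle in $\mathcal B$.*

*Proof.* **Two branches.** This step, and Fact 8.2, can be skipped if $F$ is already generalized polynomial-like.

Let $F_n\colon I^{n+1}\cup I_1^{n+1}\to I^n$ be the $n$-th renormalization before rescaling. Recall that the intervals $I^n$ shrink to $0$ and that $\omega\cap I^n\subset I^{n+1}\cup I_1^{n+1}$ [LM]. Take $J$ from Fact 8.2 and $n$ with $I^{n+1}\subset J\subset I^n$.

The central component $J'$ of $F_n^{-2}(J)$ lies between $I^{n+2}$ and $I^{n+1}$. It misses $I_1^{n+2}$, because $F_n(J')\subset I_1^{n+1}$ while $F_n(I_1^{n+2})=I^{n+1}$. Thus $\omega\cap J'=\omega\cap I^{n+2}$. Now $J'$ is the real trace of a complex critical piece. The first return map to that piece, restricted to the components meeting $\omega$, is a generalized polynomial-like extension $G\colon D_0\cup D_1\to D$ of $F_{n+2}$.

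**Symmetry.** Let $\chi\colon D_0\to\mathbb D$ be a real Riemann map fixing $0$. Then $G\circ\chi^{-1}$ is a function of $z^d$. So Fact 8.1 applies to the conjugate by $\chi$ of the next renormalization of $G$, whose range before rescaling is $D_0$. The rescaled conjugacies $\chi(\tau z)/\chi(\tau)$ tend to the identity as $\tau\to0$. Hence $\mathcal R^nF$ converges to the cycle near the filled-in Julia sets. The scale factors converge too, since $\beta_G=G^2(0)/\mathcal RG(0)$ for any renormalizable $G$.

**The domain $U$.** By (1), computing $\mathcal R^mf_n$ on $\overline U_i$ involves $f_n$ only on the images of $\overline U_i$ under $m$-fold compositions of the maps $z\mapsto\beta_kz$ on $U$ and $z\mapsto f_k(\beta_kz)$ on $U_0$. These images meet the critical orbit, and by (3) they have diameter $O(\theta^m)$. For a fixed large $m$ they lie in the neighborhood where convergence is known. Therefore $\mathcal R^{m}(\mathcal R^nF)$ extends to $\overline U$ for large $n$ and converges to the cycle there. $\square$

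From now on write $f=f_0$. Everything applies equally to $f_1$.

**Lemma 8.4.** *There are maps in $\mathcal B$, arbitrarily close to $f$, whose critical orbit leaves $W$.*

*Proof.* Let $p_c(z)=z^d+c$. The Fibonacci kneading sequence is admissible and not eventually periodic, so the real parameters realizing it form a nonempty compact set ([LM], [dMvS]). Let $c_*$ be the largest one.

There are complex parameters $c$ arbitrarily close to $c_*$ with $p_c^j(0)\to\infty$. Otherwise the family is $J$-stable in a disc around $c_*$ [MSS]. As $p_{c_*}$ has no attracting cycle, no map in this disc has a periodic critical point. The signs of all the $p_c^j(0)$, $j\ge1$, are then constant for real $c$ in the disc, contrary to the choice of $c_*$.

A first return map of $p_{c_*}$, restricted to two intervals, is infinitely Fibonacci renormalizable [LM]. By Lemma 8.3, one of its renormalizations is as close to $f$ as we wish. On $U_i$ this renormalization has the form $\tau^{-1}p_{c_*}^{s_i}(\tau z)$, where $\tau$ is a fixed point of $p_{c_*}^{s_0}$ with negative multiplier. Continue $\tau$ analytically in $c$. The maps $\tau(c)^{-1}p_c^{s_i}(\tau(c)z)$ belong to $\mathcal B$ and depend continuously on $c$. When $p_c^j(0)\to\infty$, their critical orbit leaves $W$. $\square$

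## 9. Infinitesimal theory

Let $T$ be the tangent space of $\mathcal B$. We call $v\in T$ **horizontal** if there is a compactly supported quasiconformal vector field $\alpha$ with $\alpha(0)=0$ and
$$
v=\alpha\circ f-f'\alpha\quad\text{on }W.\tag{5}
$$
We impose no condition on $\bar\partial\alpha$ on $K(f)$. Horizontal vectors form a linear subspace $H$. Since $f(1)=1$, $f'(1)<0$ and $v(1)=0$, equation (5) forces $\alpha(1)=0$.

The set $f(\partial W)=\partial V$ is disjoint from $\overline U$. We can therefore fix a smooth function $\eta$, equal to $1$ on $W$, whose support $S\subset U$ satisfies $f(S\setminus W)\cap\overline U=\emptyset$. The same disjointness holds for $F$ near $f$. For such $F$, the only critical point in $S$ is $0$, and its local degree is $d$. Products containing the factor $\eta$ are taken to be zero outside $S$.

Given such an $F$ and $v\in T$, define the critical orbit and its velocities by
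$$
c_0=\dot c_0=0,\qquad c_{j+1}=F(c_j),\qquad\dot c_{j+1}=v(c_j)+F'(c_j)\dot c_j.
$$
We stop at the first point $c_N\notin W$, if there is one. Note that $\dot c_j=\partial_t(F+tv)^j(0)$. The following is a version of the pullback argument of [ALdM].

**Lemma 9.1.** *There is $C$ such that the following holds for all $F$ near $f$ and all $v\in T$. Let $\alpha_0$ be a quasiconformal vector field with $\alpha_0(c_j)=\dot c_j$ for all $j$. If the orbit stops at $c_N$, assume also that*
$$
\dot c_N=-(\eta v/F')(c_N).\tag{6}
$$
*Then $v=\alpha\circ F-F'\alpha$ on $W$, for a quasiconformal vector field $\alpha$ vanishing at $0$ and outside $U$. If $\alpha_0$ is holomorphic on $W$, then $\|\bar\partial\alpha\|_\infty\le C\|v\|$.*

*Proof.* Multiplying $\alpha_0$ by a smooth cutoff equal to $1$ on $S$, we may assume that it vanishes outside $U$. This preserves the hypotheses, since (6) gives $\dot c_N=0$ when $c_N\notin S$.

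For a quasiconformal field $\alpha$ that vanishes outside $U$ and satisfies $\alpha(c_j)=\dot c_j$ for all $j$, put
$$
\Phi\alpha=\eta\,\frac{\alpha\circ F-v}{F'}.
$$
Since $\alpha(F(0))=v(0)$, the numerator is $O(|z|^d\log(1/|z|))$ near $0$, by (Q1). So $\Phi\alpha$ extends continuously by $\Phi\alpha(0)=0$, and this isolated point is removable for $\bar\partial$. The recursion for $\dot c_j$ and (6) give $\Phi\alpha(c_j)=\dot c_j$ for all $j$. As $\alpha\circ F$ vanishes near $S\setminus W$, we have almost everywhere
$$
|\bar\partial\Phi\alpha|=|\bar\partial\alpha|\circ F\ \text{ on }W,\qquad
|\bar\partial\Phi\alpha|=|v\,\bar\partial\eta/F'|\le C\|v\|\ \text{ outside }W.\tag{7}
$$

Thus the iterates $\Phi^i\alpha_0$ have uniformly bounded $\bar\partial$-derivatives. By (Q1), the averages $\frac1n\sum_{i<n}\Phi^i\alpha_0$ have a uniformly convergent subsequence. Since $\Phi$ is affine, the limit $\alpha$ satisfies $\Phi\alpha=\alpha$. On $W$ this is the required equation.

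By (7), $|\bar\partial\alpha|\le C\|v\|$ at almost every point whose orbit leaves $W$. If $\alpha_0$ is holomorphic on $W$, then every $\bar\partial\Phi^i\alpha_0$ vanishes almost everywhere on the set of points that never leave $W$. So does $\bar\partial\alpha$, which is a weak-$*$ limit of their averages. $\square$

**Proposition 9.2.** *The codimension of $H$ is at most one.*

*Proof.* Let $E\subset T$ be a two-dimensional subspace. By Lemma 8.4 there are maps $F_k\to f$ whose critical orbits leave $W$. For each $F_k$, condition (6) is one linear equation in $v$, so some unit vector $u_k\in E$ satisfies it.

The points $c_0,\dots,c_N$ are distinct, so we can take $\alpha_0$ to be an interpolating polynomial. Lemma 9.1 gives $u_k=\alpha_k\circ F_k-F_k'\alpha_k$ on $W$, with $\|\bar\partial\alpha_k\|_\infty\le C$. By (Q1), we can pass to the limit along a subsequence and obtain a unit vector in $E\cap H$. $\square$

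## 10. Vectors with bounded orbit

For $v\in T$, put $v_n=D\mathcal R^n(f)\,v$.

**Proposition 10.1.** *If the sequence $v_n$ is bounded, then $v$ is horizontal.*

*Proof.* Choose $\epsilon>0$ so that $F_{n,t}:=f_n+tv_n\in\mathcal N$ for all $n$ and all $|t|<\epsilon$. For a sequence $\mathbf e=(e_0,e_1,\dots)$ of zeros and ones, put
$$
\Psi_{m,t}=\psi_{e_0}^{F_{0,t}}\circ\dots\circ\psi_{e_{m-1}}^{F_{m-1,t}}.
$$
The compact sets $\Psi_{m,t}(\overline W_{e_m})$ are nested and have diameter $O(\theta^m)$. They intersect in one point $x_{\mathbf e}(t)$. For any choice of $y_m\in W_{e_m}$, the functions $t\mapsto\Psi_{m,t}(y_m)$ converge uniformly to $x_{\mathbf e}$, so $x_{\mathbf e}$ is holomorphic.

Different sequences give different points, since the maps $\psi^F_e$ are injective and $W_0\cap W_1=\emptyset$. We have therefore defined a holomorphic motion of a Cantor set. By (Q3), there is a quasiconformal vector field $\alpha_0$ with
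$$\alpha_0(x_{\mathbf e}(0))=\partial_tx_{\mathbf e}\qquad\text{for every }\mathbf e.$$

Fix $j$. Repeated use of (4) gives a sequence $\mathbf e$ and integers $j=j_0\ge j_1\ge\dots\ge0$ such that the points $y_m=f_m^{j_m}(0)$ satisfy $y_m=\psi_{e_m}^{f_m}(y_{m+1})\in W_{e_m}$. In particular $c_j=f^j(0)=x_{\mathbf e}(0)$.

For fixed $m$ and sufficiently small $t$, the first $m$ of these identities also hold along the orbit $\mathcal R^n(f+tv)=F_{n,t}+O(t^2)$. Differentiating their composition at $t=0$ gives
$$
\dot c_j=\partial_t\Psi_{m,t}(y_m)+\Psi_{m,0}'(y_m)\cdot\partial_tF_{m,t}^{\,j_m}(0).
$$
The last factor is bounded in $m$, because $j_m\le j$ and $v_m$ is bounded. Also $\Psi_{m,0}'(y_m)=O(\theta^m)$. Letting $m\to\infty$, we get
$$\dot c_j=\partial_tx_{\mathbf e}=\alpha_0(c_j).$$
This holds for every $j$, and the critical orbit of $f$ never leaves $W$. Lemma 9.1 gives $v\in H$. $\square$

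## 11. Contraction in the horizontal direction

**Proposition 11.1.** *If $v$ is horizontal, then $v_n\to0$.*

*Proof.* Equation (5) is preserved when $v$ and $\alpha$ are replaced by $\overline{v(\bar z)}$ and $\overline{\alpha(\bar z)}$. By linearity we may therefore assume that both commute with complex conjugation.

Applying $\bar\partial$ to (5) shows that $\mu=\bar\partial\alpha$ is invariant under $f|W$. Take $h_t$ from (Q2), put $\tau_n=\beta_0\cdots\beta_{n-1}$, and define
$$
h_{n,t}(z)=\frac{h_t(\tau_nz)}{h_t(\tau_n)},\qquad G_{n,t}=h_{n,t}\circ f_n\circ h_{n,t}^{-1}.
$$
The map $h_{n,t}$ fixes $0$ and $1$ and has Beltrami coefficient $t\mu(\tau_nz)$. By compactness of normalized quasiconformal maps, it tends to the identity on compact sets as $t\to0$, uniformly in $n$. By (1), (3) and induction, its coefficient is invariant under $f_n|U'$ for $n\ge1$.

Hence there is $\epsilon>0$ such that, for all $n\ge1$, the map $t\mapsto G_{n,t}$ is holomorphic from the disc $|t|<\epsilon$ into $\mathcal N$, and
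$$
\|G_{n,t}-f_n\|<\tfrac13\|f_0-f_1\|.\tag{8}
$$

The continuation of $\beta_n$ for $G_{n,t}$ is $h_{n,t}(\beta_n)$, so $G_{n+1,t}=\mathcal RG_{n,t}$. This also makes sense for $n=0$, since (1) uses only values on a compact subset of $W$. On $W$ we have $\partial_tG_{0,t}=\alpha\circ f-f'\alpha=v$. It follows that $\partial_tG_{n,t}=v_n$.

For real $t$, the map $G_{1,t}$ is real analytic and is conjugate to $f_1$ by an increasing homeomorphism of $\mathbb R$. So it is infinitely Fibonacci renormalizable. By Lemma 8.3 and (8), $G_{n,t}-f_n\to0$ for all real $t\in(-\epsilon,\epsilon)$.

The functions $t\mapsto G_{n,t}-f_n$ are holomorphic and uniformly bounded on $|t|<\epsilon$. By Vitali's theorem, which holds for functions with values in a Banach space, they converge to zero locally uniformly in this disc. Their derivatives $v_n$ at $t=0$ therefore tend to zero. $\square$

## 12. Hyperbolicity

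*Proof of Theorem 2.* We saw in Section 7 that $\mathcal R$ is compact. So $L=D\mathcal R^2(f)$ is a compact linear operator, and its nonzero spectrum consists of isolated eigenvalues of finite multiplicity. By Propositions 10.1 and 11.1,
$$
\sup_n\|L^nv\|<\infty\iff v\in H\iff L^nv\to0.
$$
In particular, $L$ has no eigenvalue of modulus one. Thus the cycle is hyperbolic, and in the spectral splitting $T=E^s\oplus E^u$ we have $E^s=H$. By Proposition 9.2, $\dim E^u\le1$.

If $E^u=0$, the cycle is attracting, so every $F$ near $f$ has all its renormalizations in $\mathcal N$. By Lemma 7.2, the critical orbit of every such $F$ stays in $W$. This contradicts Lemma 8.4. Hence $\dim E^u=1$.

By the stable manifold theorem, the maps whose orbits remain near the cycle form an analytic submanifold $\mathcal W^s$ of codimension one, and their orbits converge to the cycle exponentially fast. By Lemma 8.3, every real analytic, infinitely Fibonacci renormalizable map has a renormalization in $\mathcal W^s$. $\square$
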